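\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title{Planck's constant and the deformations of a Poisson algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The formal deformations of a polynomial Poisson algebra, with both
operations varying and the product allowed to become non-commutative,
are classified. They correspond to pairs of formal Poisson structures of
which the first acts by derivations of the second. The essential step is
an extension of the Duflo--Kontsevich map from central to normal elements.
\end{abstract}

\maketitle

A {\bf Poisson algebra} will here be an associative algebra, commutative
or not, with a Lie bracket such that every $\{a,\cdot\}$ is a derivation
of the product. The notation $[a,b]$ is reserved for the commutator, and
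the ground field $k$ is $\mathbb R$ or $\mathbb C$. A {\bf deformation}
of a Poisson algebra $A$ is a $k[[t]]$--bilinear Poisson algebra
structure on $A[[t]]$ which reduces modulo $t$ to the given one. Two
deformations are {\bf equivalent} if some $k[[t]]$--linear isomorphism
between them is the identity modulo $t$. Flato, Gerstenhaber and Voronov
\cite{FGV} constructed the cohomology which controls these deformations,
with the star products of \cite{BFFLS} as their guiding example. In this
paper we solve their deformation problem, to all orders, for every
Poisson bracket on a polynomial ring.

The proof applies somewhat more widely. By a {\bf framed algebra} we mean
a commutative domain $A$ which is a localization of a smooth affine
$k$--algebra, together with a basis $\partial_1,\dots,\partial_n$ of the
$A$--module $\Der A$ consisting of commuting derivations. Polynomial and
Laurent polynomial rings are framed, and every smooth variety is covered
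by open sets with framed coordinate rings. Any localization of a framed
algebra is framed, in particular its field of fractions, which will always
be denoted by $K$.

Two kinds of deformation of a commutative Poisson algebra are familiar.
One may keep the product and deform the bracket, or one may take a star
product together with the bracket $t^{-1}[a,b]$. These are not all.
Consider the algebra over $k[[t]]$ with generators $u,v,w$ and relations
\[
[u,v]=0,\qquad [w,u]=tu^2,\qquad [w,v]=tuv .
\]
Every commutator is divisible by $tu$, and the fraction $\hbar=tu/v$ is
central. Therefore $\{a,b\}=\hbar^{-1}[a,b]$ is a Poisson bracket on this
algebra and on its $t$--adic completion. It deforms the bracket
$\{u,v\}=0$, $\{w,u\}=uv$, $\{w,v\}=v^2$ on $k[u,v,w]$. Here ``Planck's
constant'' $\hbar$ has both a zero and a pole: neither it nor its inverse
lies in the algebra, even after $t$ is inverted.

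An argument of Dirac \cite[\S 21]{Dirac}, made into a theorem on prime
rings by Farkas and Letzter \cite{FL}, shows that once the product is
non-commutative the bracket must be the commutator times a central
fraction. Kontsevich \cite{K} classified the possible products and
identified their centers. What remains is to decide which central
fractions multiply all commutators back into the algebra. This cannot be
read off term by term from Kontsevich's formula, for if a bivector is
divisible by a function $f$, the terms in which $f$ is differentiated are
not.

The answer is that the classical condition is exactly the right one. A
{\bf formal Poisson structure} on $A$ is an element of
$(\wedge^2\Der A)[[t]]$ which satisfies the Jacobi identity when viewed as
a bracket on $A[[t]]$. A {\bf Planck pair} $(P,\Pi)$ consists of two
formal Poisson structures, with $\Pi\equiv0 \pmod t$, such that every
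Hamiltonian vector field $P(a,\cdot)$ preserves $\Pi$. Two pairs are
{\bf gauge equivalent} if one is carried to the other by $\exp X$ for some
$X\in t(\Der A)[[t]]$. Our main result (Theorem \ref{main}) is that
{\it the equivalence classes of deformations of a framed Poisson algebra
$(A,P_0)$ are in bijection with the gauge classes of Planck pairs having
$P\equiv P_0 \pmod t$.} The structure $P$ corresponds to the deformed
bracket and $\Pi$ to the commutator. No assumption is made on the rank or
the singularities of $P_0$.

Two steps of the proof hold for every Kontsevich star product and may be
of independent use. The first says that the quantization of a hypersurface
defined by a Casimir is commutative precisely when the Poisson structure
vanishes along it (Theorem \ref{div}). The second is a bijection between
Poisson normal elements and normal elements of the star product (Theorem
\ref{normal}). It is the counterpart, for arbitrary Poisson structures, of
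the correspondence between the semi-invariants of the symmetric and
enveloping algebras of a Lie algebra, due to Rentschler and Vergne
\cite{RV} and Duflo \cite{Duflo}.

The closest earlier work on the deformation problem itself is that of Bao
and Ye \cite{BY}, who exhibit deformation quantization as a special case
of deformation in the sense of \cite{FGV} and compare the two notions. Our
main tools are the formality theorem and its compatibility with cup
products. At the end of the paper we take up the question, raised in
\cite{FGV}, whether the cohomology of a Poisson algebra is a Gerstenhaber
algebra.

\section{Note on the formality theorem}

Let $A$ be framed and let $\Pi\equiv0\pmod t$ be a formal Poisson
structure on it. Kontsevich's $L_\infty$--morphism \cite[\S 6]{K} produces
from $\Pi$ an associative product $\star=\star_\Pi$ on $A[[t]]$. The
derivative of that morphism at $\Pi$ is a $k[[t]]$--linear chain map
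$U=U_\Pi$ from the formal polyvector fields, with differential
$[\Pi,\cdot]$, to the Hochschild complex of $\star$. We need it only on
functions $a$ and vector fields $X$, and normalize so that
\begin{equation}\label{lead}
a\star b=ab+\tfrac12\Pi(a,b)+\cdots,\qquad Ua=a+\cdots,\qquad
UX=X+\cdots .
\end{equation}
The omitted terms have degree at least two in $\Pi$ in the first formula
and at least one in the others. In particular $U$ is bijective on $A[[t]]$
and injective on vector fields.

Each of these series is a sum over graphs, with real weights which do not
depend on $n$. The vertices carry copies of $\Pi$ and the arguments. Each
edge carries a summation index $i$, which is an upper index of the tensor
at its source and applies $\partial_i$ at its target. The identities
quoted below are proved in the literature for $\mathbb R^n$, but they are
identities between sums over graphs and so hold in any framed algebra.

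A {\bf Casimir} is an element $f$ with $\Pi(f,\cdot)=0$, and a {\bf Poisson
vector field} is an element of $(\Der A)[[t]]$ preserving $\Pi$. We use
the following two facts, \cite[\S 8]{K} and \cite[Theorem 1.2]{MT}.

\begin{itemize}
\item[(K1)] One has $U(\Pi(a,\cdot))=[Ua,\cdot]$, and $U$ maps the Poisson
vector fields bijectively onto the $k[[t]]$--linear derivations of $\star$.
\item[(K2)] If $f,g$ are Casimirs and $X$ is a Poisson vector field, then
$U(fg)=Uf\star Ug$, and $U(fX)=Uf\star UX+[c,\cdot]$ for some
$c\in A[[t]]$.
\end{itemize}

The first expresses that $U$ is a quasi-isomorphism which is bijective in
degree zero. (Modulo $t$ it is the Hochschild--Kostant--Rosenberg map,
which for a framed algebra is a quasi-isomorphism both to the
polydifferential and to the full Hochschild complex.) The second is the
compatibility with cup products. By (K1), $f$ is a Casimir if and only if
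$Uf$ is central.

All of this applies to $K$, and extends by linearity to $K((t))$. With the
product $\star$ the latter is a skew field. We shall need the following
small supplement to Kontsevich's classification of associative
deformations.

\begin{prop}\label{pairs}
Every associative deformation of $A$ is equivalent to some $\star_\Pi$.
Let $\Pi,\Pi'\equiv0\pmod t$ be formal Poisson structures on $A$, and let
$\lambda,\lambda'\in K((t))$ be Casimirs of $\Pi,\Pi'$ respectively. Every
equivalence from $\star_\Pi$ to $\star_{\Pi'}$ extends to $K((t))$. There
is one carrying $U_\Pi\lambda$ to $U_{\Pi'}\lambda'$ if and only if some
$\exp X$, with $X\in t(\Der A)[[t]]$, carries $(\Pi,\lambda)$ to
$(\Pi',\lambda')$.
\end{prop}

\begin{proof}
The first assertion is Kontsevich's theorem, combined with the fact that
the polydifferential cochains compute the Hochschild cohomology. Suppose
$\operatorname{id}+t^m\phi+\cdots$ is an equivalence between two
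bidifferential products. The coboundary of $\phi$ is bidifferential, and
by the same fact it is the coboundary of a differential operator. Thus
$\phi$ differs from a differential operator by a derivation. Composing
with the inverse of $\operatorname{id}+t^m\phi$ and repeating, we see that
the equivalence is a series of differential operators. It therefore
extends to $K((t))$.

For the last assertion, multiply $\lambda$ and $\lambda'$ by a common
power of $t$ so that both lie in $tK[[t]]$. Let $T$ and $D$ denote the
differential graded Lie algebras of polyvector fields and of
polydifferential operators, with functions in degree $-1$. Let $\eta$ be a
variable of degree $2$ with $\eta^2=0$. Kontsevich's formulas give an
$L_\infty$--quasi-isomorphism
\[
T(A)\oplus\eta T(K)\longrightarrow D(A)\oplus\eta D(K).
\]
A Maurer--Cartan element on the left is a sum $\Pi+\eta\lambda$ with $\Pi$
Poisson and $\lambda$ a Casimir. On the right it is an associative
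deformation together with a central element, and the image of
$(\Pi,\lambda)$ is $(\star_\Pi,U_\Pi\lambda)$. Neither side has a multiple
of $\eta$ in degree zero, so the gauge groups are the usual ones for $A$.
The assertion now follows because a quasi-isomorphism induces a bijection
on gauge classes of formal Maurer--Cartan elements, \cite[\S 4.4]{K},
\cite{DR}.
\end{proof}

\section{Dirac's argument}

In this section $\Pi\equiv0\pmod t$ is a non-zero formal Poisson structure
on $A$. The following is the theorem of Farkas and Letzter \cite{FL} in
the case which concerns us. We recall the proof.

\begin{prop}\label{qdirac}
The $k[[t]]$--bilinear brackets which make $(A[[t]],\star)$ a Poisson
algebra are those of the form $\{a,b\}=\kappa\star[a,b]$, where $\kappa$
is a central element of $K((t))$ such that $\kappa\star[a,b]\in A[[t]]$
for all $a,b\in A[[t]]$. The bracket determines $\kappa$.
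\end{prop}

\begin{proof}
Omit the sign $\star$. Expanding $\{ac,bd\}$ by the Leibniz rule in the
two possible orders gives $[a,b]\{c,d\}=\{a,b\}[c,d]$. Since $\Pi\neq0$ we
can choose $a,b$ with $[a,b]\ne0$. Then $\kappa=[a,b]^{-1}\{a,b\}$
satisfies $\{c,d\}=\kappa[c,d]$ for all $c,d$. The rule
$\{a,eb\}=\{a,e\}b+e\{a,b\}$ now gives $\kappa e[a,b]=e\kappa[a,b]$, so
$\kappa$ commutes with every $e\in A$. The coefficients of
$[\kappa,\cdot]$ are differential operators vanishing on $A$, so they
vanish on $K$. The converse is clear.
\end{proof}

Planck pairs have the same description.

\begin{prop}\label{cdirac}
A formal bivector $P$ on $A$ forms a Planck pair with $\Pi$ if and only if
$P=\lambda\Pi$ for a Casimir $\lambda\in K((t))$ of $\Pi$.
\end{prop}

\begin{proof}
If $\lambda$ is a Casimir then $\lambda\Pi$ is Poisson, and
$\lambda\Pi(a,\cdot)=\Pi(\lambda a,\cdot)$ preserves $\Pi$. Conversely,
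let $(P,\Pi)$ be a Planck pair with $P\neq0$, and put $X_a=P(a,\cdot)$.
Both $X_a$ and $X_{a^2}=2aX_a$ preserve $\Pi$, whence
$X_a\wedge\Pi(a,\cdot)=0$. View $P$ and $\Pi$ as linear maps from
covectors to vectors over the commutative field $K((t))$. The
differentials $da$ span the covectors, so polarization gives
\[
P\xi\wedge\Pi\zeta+P\zeta\wedge\Pi\xi=0
\]
for all covectors $\xi,\zeta$. As $\Pi$ has rank at least two, $\Pi\xi=0$
implies $P\xi=0$. Hence $\Pi\xi\mapsto P\xi$ is a well defined linear map
on the image of $\Pi$. It sends every vector to a multiple of itself, and
so is a scalar $\lambda\neq0$. Finally, $X_a$ preserves $P$ as well as
$\Pi$, so $X_a\lambda=0$ for all $a$. Thus $\lambda$ is a Casimir.
\end{proof}

Since $U$ matches Casimirs with central elements, everything now depends
on showing that $\lambda\Pi$ has no poles if and only if
$U\lambda\star[\,\cdot\,,\cdot\,]$ has none.

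\section{Commutative hypersurfaces}

We begin with the case where $\lambda$ is the inverse of an element of
$A[[t]]$. From now on $\Pi$ is any formal Poisson structure on $A$ with
$\Pi\equiv0\pmod t$.

\begin{thm}\label{div}
Let $f\in A[[t]]$ be a Casimir with $f\not\equiv0\pmod t$, and put
$\hat f=Uf$. Then $\Pi$ is divisible by $f$ in $(\wedge^2\Der A)[[t]]$ if
and only if the quotient of $(A[[t]],\star)$ by the ideal
$\hat f\star A[[t]]$ is commutative.
\end{thm}

\begin{proof}
Consider the $k[[t]]$--submodules
\begin{gather*}
S=\{a\in A[[t]] : \Pi(a,\cdot)\in f\,(\Der A)[[t]]\},\\
\hat S=\{b\in A[[t]] : [b,A[[t]]]\subset\hat f\star A[[t]]\}.
\end{gather*}
The exact forms generate the module of differentials of $A$, so the two
conditions of the theorem say respectively that $S=A[[t]]$ and that
$\hat S=A[[t]]$. Since $A$ is a domain, multiplication by $f$ or by
$\hat f$ preserves the order of a series in $t$. It follows that $S$ and
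$\hat S$ are $t$--adically closed. A closed submodule is all of $A[[t]]$
if and only if its reduction modulo $t$ is all of $A$. It is therefore
enough to show that $S$ and $\hat S$ have the same reduction.

Let $a\in S$. As $\Pi\equiv0\pmod t$ we can write $\Pi(a,\cdot)=tfX$. The
vector field $X$ is Poisson, because $tfX$ is Poisson and $tf$ is a
non-zero Casimir. By (K1) and (K2) there is a $c\in A[[t]]$ with
\[
[Ua,\cdot]=tU(fX)=t\hat f\star UX+t[c,\cdot].
\]
Thus $Ua-tc$ lies in $\hat S$, and it is congruent to $a$ modulo $t$.

Conversely, let $b\in\hat S$. All commutators are divisible by $t$, so
$[b,\cdot]=t\hat f\star D$ for a $k[[t]]$--linear map $D$ of $A[[t]]$ to
itself. This is a derivation, because $t\hat f$ is central and is not a
zero divisor. By (K1) we have $D=UX$ for a Poisson vector field $X$, and
then (K2) gives a $c$ with $[b+tc,\cdot]=U(tfX)$. Write $b+tc=Ua$. By (K1)
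and the injectivity of $U$ we get $\Pi(a,\cdot)=tfX$. Thus $a\in S$, and
$a\equiv b\pmod t$.
\end{proof}

\section{Normal elements}

The numerator and denominator of a Casimir need not be Casimirs, as the
fraction $u/v$ of the opening example shows. Let $f\in A[[t]]$ and
$f\not\equiv0\pmod t$. We call $f$ {\bf Poisson normal} if
$\Pi(f,A)\subset fA[[t]]$, and {\bf normal} if
$f\star A[[t]]=A[[t]]\star f$. To compare the two notions we adjoin a
variable which turns $f$ into a Casimir. On the classical side this is the
usual Poisson structure on the total space of a Poisson line bundle,
cf.\ \cite{Pol}.

It is best to work first over $K$. Let $K[[t]]^\times$ be the set of
series with non-zero constant term. For $f\in K[[t]]^\times$ put
$Z_f=f^{-1}\Pi(f,\cdot)$. This is a Poisson vector field, since $df/f$ is
closed, and it vanishes modulo $t$. Frame $K[y^{\pm1}]$ by adding the
derivation $\partial_0=y\,\partial/\partial y$. Extend $\Pi$ to the formal
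Poisson structure $\Pi_f=\Pi+Z_f\wedge\partial_0$ on $K[y^{\pm1}]$, so
that
\[
\Pi_f(a,b)=\Pi(a,b),\qquad \Pi_f(a,y)=yZ_f(a)\qquad(a,b\in K).
\]
Then $yf$ is a Casimir of $\Pi_f$. So is every Casimir of $\Pi$, being
killed by $Z_f$.

The coefficients of $\Pi_f$ are killed by $\partial_0$. Hence its star
product and its map $U$ respect the degree in $y$. Moreover, if the
arguments are free of $y$, then every term in which an edge carries the
index $0$ vanishes. On $K[[t]]$ the product and the map $U$ of $\Pi_f$
are therefore those of $\Pi$, and we may keep the notations $\star$ and
$U$. The element $y$ is invertible for $\star$, and $a\mapsto y\star a$ is
a bijection of $K[[t]]$ onto $yK[[t]]$. We can thus define
$N(f)\in K[[t]]^\times$ and an automorphism $\tau_f$ of $(K[[t]],\star)$
by
\[
U(yf)=y\star N(f),\qquad a\star y=y\star\tau_f(a).
\]
Since $U(yf)$ is central,
\begin{equation}\label{tau}
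\tau_f(a)=N(f)\star a\star N(f)^{-1},
\end{equation}
the inverse being taken for $\star$.

\begin{thm}\label{normal}
The map $N$ is a bijection of $K[[t]]^\times$ with itself, and
$N(f)\equiv f\pmod t$. It carries the Poisson normal elements of $A[[t]]$
exactly onto the normal ones. If $\lambda\in K[[t]]^\times$ is a Casimir,
then $N(\lambda f)=U\lambda\star N(f)$.
\end{thm}

\begin{proof}
By \eqref{lead}, every term of $N(f)-f$ contains $\Pi_f$, which vanishes
modulo $t$. Also, $\Pi_f$ modulo $t^{m+1}$ depends only on $f$ modulo
$t^m$. Hence $N(f)\equiv f\pmod t$, and the coefficient of $t^m$ in
$N(f)-f$ depends only on $f$ modulo $t^m$. The equation $N(f)=u$ can
therefore be solved uniquely, one coefficient at a time.

Suppose that $f$ is Poisson normal. Then $\Pi_f$ is defined over
$A[y^{\pm1}]$. So $N(f)\in A[[t]]$, and $\tau_f$ restricts to an
automorphism of $A[[t]]$. By \eqref{tau}, $N(f)$ is normal.

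Suppose conversely that $N(f)$ is a normal element of $A[[t]]$. By
\eqref{tau}, $\tau_f$ preserves $A[[t]]$. Now \eqref{lead} gives
\[
\tau_f(a)=a+Z_f(a)+(\text{terms of degree at least two in }\Pi_f).
\]
Write $Z_f=\sum_{m\ge1}t^mZ_m$. For $a\in A$ and $m\geq1$, the coefficient
of $t^m$ in $\tau_f(a)$ is $Z_m(a)$ plus a polynomial in the derivatives
of $a$, of the coefficients of $\Pi$, and of those of
$Z_1,\dots,Z_{m-1}$. By induction every $Z_m$ lies in $\Der A$. Thus
$\Pi_f$ is again defined over $A[y^{\pm1}]$, and $U$ is a bijection of
$A[y^{\pm1}][[t]]$ with itself. As $U(yf)=y\star N(f)$ lies in that ring,
so does $yf$. Hence $f\in A[[t]]$, and $f$ is Poisson normal.

Finally, if $\lambda$ is a Casimir then $Z_{\lambda f}=Z_f$, so
$\Pi_{\lambda f}=\Pi_f$. The last formula is (K2) for the Casimirs
$\lambda$ and $yf$ of this structure.
\end{proof}

\section{Deformation of Poisson algebras}

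We can now compare the poles on the two sides.

\begin{thm}\label{poles}
Let $\lambda\in K((t))$ be a Casimir of $\Pi$ and put $\kappa=U\lambda$.
Then $\lambda\Pi$ lies in $(\wedge^2\Der A)[[t]]$ if and only if
$\kappa\star[a,b]\in A[[t]]$ for all $a,b\in A[[t]]$. In that case
$\kappa\star[a,b]\equiv\lambda\Pi(a,b)\pmod t$.
\end{thm}

\begin{proof}
We may suppose that $\Pi=t^e\Pi_e+\cdots$ and
$\lambda=t^m\lambda_m+\cdots$ have non-zero leading terms. By
\eqref{lead}, both $\lambda\Pi$ and $\kappa\star[\,\cdot\,,\cdot\,]$ are
series of bilinear operators beginning with $t^{m+e}\lambda_m\Pi_e$.
Either condition therefore forces $m+e\ge0$, and then the congruence
holds. What remains to be shown is that all the operators in the first
series map $A\times A$ into $A$ if and only if all those in the second do.
This is unaffected by multiplying $\lambda$ by a power of $t$, so we may
take $\lambda\in K[[t]]^\times$. Further, $A$ is the intersection of its
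localizations at primes of height one, and these are framed. We may
therefore assume that $A$ is a discrete valuation ring.

Put $B=A[[t]]$ and $\widetilde B=A[y^{\pm1}][[t]]$, and consider the
ideals of denominators
\[
I=\{a\in B:\lambda a\in B\},\qquad
\hat I=\{a\in B:\kappa\star a\in B\}.
\]
The first is an ideal for the commutative product, and the second is a
two-sided ideal for $\star$. We claim that if $\hat I\neq0$, then
$\hat I=u\star B=B\star u$ for some $u\not\equiv0\pmod t$. Indeed
$\hat I\cap tB=t\hat I$, because $\kappa\in K[[t]]$. The reduction of
$\hat I$ modulo $t$ is thus a non-zero ideal of $A$. Let $u\in\hat I$ lift
a generator of it. Every element of $\hat I$ is congruent modulo $t\hat I$
to a multiple of $u$, on whichever side we please, and iteration proves
the claim. In the same way, if $I\ne0$ then $I=fB$ with
$f\not\equiv0\pmod t$.

Suppose first that $\lambda\Pi$ has coefficients in $B$. Then the
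coefficients of $\Pi$ lie in $I$. So $I=fB$ as above, $\Pi$ is divisible
by $f$, and in particular $f$ is Poisson normal. Put $g=\lambda f\in B$.
For $a\in B$ we have
\[
\lambda Z_f(a)=f^{-1}\Pi(g,a)\in B,
\]
so $Z_f(a)\in I=fB$. Thus the whole of $\Pi_f$ is divisible by $f$, and
hence by the Casimir $yf$. Theorem \ref{div}, applied to $A[y^{\pm1}]$ and
$\Pi_f$, shows that every commutator lies in $U(yf)\star\widetilde B$. By
(K2), $\kappa\star U(yf)=U(yg)\in\widetilde B$. For $a,b\in B$ it follows
that $\kappa\star[a,b]\in\widetilde B\cap K[[t]]=B$.

Suppose conversely that $\kappa\star[a,b]\in B$ for all $a,b\in B$. Then
all commutators of $B$ lie in $\hat I$, so $\hat I=u\star B=B\star u$ as
above. The elements $u$ and $v=\kappa\star u$ of $B$ are both normal. By
Theorem \ref{normal} we have $u=N(f)$ with $f$ Poisson normal, and
$v=N(\lambda f)$, so that $\lambda f\in B$. It remains to prove that $\Pi$
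is divisible by $f$.

For $a\in B$, formula \eqref{tau} gives
\[
\kappa\star(\tau_f(a)-a)=[v,a]\star u^{-1}.
\]
This lies in $B$, since $[v,a]\in\hat I=B\star u$. Hence
$\tau_f(a)-a\in\hat I$. Give $\widetilde B$ the star product of $\Pi_f$,
and let $J$ be the ideal generated by the central element
$U(yf)=y\star u$. It is closed, and it contains $u$, hence $\hat I$. So
$J$ contains the commutators of elements of $B$, and it also contains the
commutators $[a,y]=y\star(\tau_f(a)-a)$. Now $B$, $y$ and the inverse of
$y$ generate a dense subalgebra of $\widetilde B$. Therefore
$\widetilde B/J$ is commutative. By Theorem \ref{div}, $\Pi_f$ is
divisible by $yf$, and so $\Pi$ is divisible by $f$.
\end{proof}

The {\bf quantization} of a Planck pair $(P,\Pi)$ can now be defined. If
$\Pi=0$, it is $A[[t]]$ with the undeformed product and the bracket $P$.
If $\Pi\ne0$, write $P=\lambda\Pi$ as in Proposition \ref{cdirac}, and
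give $A[[t]]$ the product $\star_\Pi$ and the bracket
\[
\{a,b\}=U_\Pi\lambda\star_\Pi[a,b].
\]

\begin{thm}\label{main}
Let $A$ be a framed algebra with a Poisson bracket $P_0$. Quantization is
a bijection from the gauge classes of Planck pairs $(P,\Pi)$ with
$P\equiv P_0\pmod t$ onto the equivalence classes of deformations of the
Poisson algebra $(A,P_0)$.
\end{thm}

\begin{proof}
By Theorem \ref{poles} and Proposition \ref{qdirac}, the quantization of
such a pair is a deformation of $(A,P_0)$.

Given any deformation, we may suppose by Proposition \ref{pairs} that its
product is $\star_\Pi$. If $\Pi=0$, its bracket is a formal Poisson
structure $P$, and it is the quantization of $(P,0)$. If $\Pi\ne0$, its
bracket is $\kappa\star[\,\cdot\,,\cdot\,]$ with $\kappa$ central, by
Proposition \ref{qdirac}. By (K1), $\kappa=U\lambda$ for a Casimir
$\lambda$. Theorem \ref{poles} shows that $P=\lambda\Pi$ has coefficients
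in $A[[t]]$ and reduces to $P_0$, and $(P,\Pi)$ is a Planck pair by
Proposition \ref{cdirac}. So every deformation is equivalent to a
quantization.

The product of a quantization is commutative exactly when $\Pi=0$. In that
case the two notions of equivalence agree, since an automorphism of
$A[[t]]$ which is the identity modulo $t$ is the exponential of a vector
field. When $\Pi\ne0$, the pair $(P,\Pi)$ carries the same information as
$(\Pi,\lambda)$, and its quantization the same information as
$(\star_\Pi,U_\Pi\lambda)$. The two notions of equivalence then agree by
Proposition \ref{pairs}.
\end{proof}

We translate part of this into the language of \cite{FGV}. Write
$H^\bullet(A)$ for the cohomology of the double complex of
\cite[\S 5]{FGV} with coefficients in $A$. Thus $H^0(A)$ is the algebra of
Casimirs of $P_0$, and $H^2(A)$ is the space of deformations over
$k[t]/t^2$ up to equivalence. Write $H^2_{P_0}(A)$ for the second
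cohomology of the polyvector fields with differential $[P_0,\cdot]$. Let
$\mathcal H$ be the space of those Casimirs $h\in K$ of $P_0$ for which
$hP_0$ has coefficients in $A$.

\begin{prop}\label{h2}
If $P_0\neq0$, then $H^2(A)\cong H^2_{P_0}(A)\oplus\mathcal H$. For every
$h\in\mathcal H$ there is a deformation of $A$ in which
$[a,b]=\hbar\star\{a,b\}$, where $\hbar=th+O(t^2)$ is central in $K[[t]]$.
\end{prop}

\begin{proof}
Up to equivalence, a first order deformation has product
$ab+\frac t2\Pi_1(a,b)$ for a unique bivector $\Pi_1$. Let its bracket be
$P_0+tQ$, and put $X_c=P_0(c,\cdot)$. The Leibniz rule reads
\[
\tfrac12(\mathcal L_{X_c}\Pi_1)(a,b)+Q(c,ab)-Q(c,a)b-aQ(c,b)=0 .
\]
The first term is skew in $a,b$ and the rest is symmetric, so the two
vanish separately. Thus $Q$ is a bivector, and the Jacobi identity makes
it a cocycle. The equivalences which fix the product are given by
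derivations, and they change $Q$ by coboundaries. Also every $X_c$
preserves $\Pi_1$. The proof of Proposition \ref{cdirac} shows that this
holds exactly when $\Pi_1=hP_0$ with $h\in\mathcal H$.

For the second assertion, quantize the Planck pair $(P_0,thP_0)$ and put
$\hbar=U(th)$. If $h\neq0$, this is the inverse of $U((th)^{-1})$ by (K2).
\end{proof}

So no infinitesimal Planck constant is obstructed, whatever its zeros and
poles. The opening example has $h=u/v$.

Two cases are left open by our proof. Theorem \ref{poles} is local, but to
state Theorem \ref{main} for a smooth affine variety with no frame one
must carry the map $U$ through the globalization of the formality theorem,
and we have not done this. For $C^\infty$ functions the difficulty is more
serious, since there is no field of fractions and ideals of denominators
need not be locally principal.

\section{Afterword: The question of a Gerstenhaber structure}

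The paper \cite{FGV} ends with the hope that the cohomology of a Leibniz
pair or of a Poisson algebra is a Gerstenhaber algebra. For Poisson
algebras, with the natural bracket and the natural product in degree zero,
this fails. The failure is detected by the summand $\mathcal H$ just
found.

We first describe the bracket. Let $A$ be any Poisson algebra. The bottom
row $\bigoplus_q\Hom(\wedge^qA,A)$ of its double complex is the
Nijenhuis--Richardson algebra, that is, the graded Lie algebra of
polynomial vector fields on the graded space $A[1]$. The other rows,
$\Hom(A^{\otimes p}\otimes\wedge^qA,A)$ with $p\ge2$, consist of the
tensor fields on $A[1]$ having $p$ inputs and one output. They form a
graded Lie algebra under the Gerstenhaber bracket, taken pointwise. Vector
fields act on it by Lie derivatives, and these are derivations because
they respect contractions. The total complex is thus a semidirect product
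of graded Lie algebras. (This adapts the corresponding construction for
Leibniz pairs, for which see \cite{KS}.)

The sum of the bracket and the product of $A$ is an element of square
zero, the three components of this condition being the Jacobi identity,
the Leibniz rule and associativity. Bracketing with it gives, up to sign
conventions, the coboundaries $\delta_{CE}$, $\delta_P$ and $\delta_H$ of
\cite{FGV}. In particular, $\delta_P$ of a vector field is the Lie
derivative of the product along it. Hence $H^\bullet(A)$ has a graded Lie
bracket of degree $-1$, which we write $\langle\cdot,\cdot\rangle$. A
$0$--cochain $c\in A$ is a constant vector field, so up to sign
$\langle\cdot,c\rangle$ inserts $c$ as one of the skew arguments.

\begin{prop}
Let $A$ be the symmetric algebra of $\mathfrak{sl}_2$ with its linear
Poisson bracket $P_0$. No product on $H^\bullet(A)$ which extends the
multiplication of Casimirs makes
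$(H^\bullet(A),\langle\cdot,\cdot\rangle)$ a Gerstenhaber algebra.
\end{prop}

\begin{proof}
Let $c$ be the quadratic Casimir. The span $\{A,A\}$ of all brackets is
$\{\mathfrak{sl}_2,A\}$, so $A=k[c]\oplus\{A,A\}$ by complete
reducibility. There is therefore a linear form $\chi$ on $A$ which
vanishes on $\{A,A\}$ and has $\chi(1)=\chi(c)=0$, $\chi(c^2)=1$. Define
$\xi\in\Hom(A^{\otimes2}\otimes A,A)$ by
\[
\xi(a,b\,|\,d)=P_0(a,b)\,\chi(d).
\]
Then $\delta_H\xi=0$ because $P_0$ is a biderivation, and
$\delta_{CE}\xi=0$ because $P_0$ is invariant and $\chi$ vanishes on
brackets. So $\xi$ defines a class in $H^3(A)$. We have
$\langle\xi,c\rangle=0$. On the other hand $\langle\xi,c^2\rangle$ is, up
to sign, $P_0$ regarded as a Hochschild $2$--cochain. This is a first
order deformation of the product with non-zero commutator, so its class is
a non-zero element of $\mathcal H\subset H^2(A)$. In a Gerstenhaber
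algebra $\langle\xi,\cdot\rangle$ would be a derivation, and having killed
$c$ it would kill $c^2$.
\end{proof}

\end{document}
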